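\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}

\renewcommand{\P}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\E}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\CondE}[2]{\mathbb{E}\left[{#1}\,\middle\vert\,{#2}\right]}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A Short Proof of Asymptotic Learning\\ on Bayesian Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bayesian agents on a social network receive private signals about a
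  binary state and then repeatedly observe their neighbors' guesses of
  it. Mossel, Sly and Tamuz proved that if the signal distributions
  guarantee agreement, as they do when private beliefs are non-atomic,
  then on large connected undirected graphs the agents agree on the
  true state with high probability.

  We give a short, self-contained proof of this theorem. Measuring the
  agents by the mean squared error of their beliefs reduces it to one
  second moment inequality and one compactness argument.
\end{abstract}

\section{Introduction}

A group of agents, placed at the vertices of a graph $G$, wish to guess
a state of the world $S$, which is $-1$ or $+1$ with equal probability.
Each holds an informative private signal, and the signals are i.i.d.\
given $S$. In every period each agent announces the value of $S$ that
she finds more likely, given her signal and the earlier announcements
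of her neighbors.

Do the agents come to agree, and if so, are they right? Mossel, Sly and
Tamuz~\cite{MST14} answered both questions. Non-atomic private beliefs
force agreement (Theorem~\ref{thm:agreement}). Whenever agreement is
guaranteed, the probability that the consensus is correct tends to one
with the number of agents, uniformly over connected undirected graphs
(Theorem~\ref{thm:learning}). Non-atomic private beliefs therefore
imply this {\em asymptotic learning} (Theorem~\ref{thm:non-atomic}).
We prove all three theorems from first principles. The new part is the
proof of Theorem~\ref{thm:learning}, whose original proof takes up most
of~\cite{MST14}.

The idea is to look at an agent's {\em residual} $S-X$, where $X$ is her
current conditional expectation of $S$. If she has little left to
learn, her residual is nearly orthogonal to everything she will ever
know, and in particular to the eventual consensus. Now average the
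residuals of many such agents who are far apart. By conditional
independence the result is close to $mS$, where $m$ is their average
mean squared error. Thus $mS$ is nearly orthogonal to the consensus.
But the consensus is positively correlated with $S$, and so $m$ is
small (Lemma~\ref{lem:key}).

It remains to find many distant agents who, at the same bounded time,
have little left to learn. Let $m^*$ be the limiting error of the best
informed agents in the worst large graphs. By compactness, every region
of a large bounded degree graph contains an agent whose error falls
below $m^*+\eps$ in bounded time (Lemma~\ref{lem:compact}). In a nearly
worst graph no error ever falls below $m^*-\eps$, so these agents are
as required. Hence $m^*=0$.

\subsection{Related literature}

\subsubsection{Earlier proofs}
The proof in~\cite{MST14} tracks the probability of a correct action.
It constructs an infinite graph that minimizes this probability, and
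develops a calculus of almost independent random variables. An
induction, which applies a topological lemma at each step, then
produces an agent who holds several almost independent, almost optimal
estimators of $S$. A case analysis shows that three such estimators beat
the minimum, and a further limit transfers the result to finite graphs.
The survey~\cite{MT17} follows the same route, and~\cite{MST15} extends
the compactness method to strategic agents. Mossel, Mueller-Frank, Sly
and Tamuz~\cite{MMST20} give short proofs of learning for unbounded
private beliefs and for symmetric networks. We know of no earlier short
proof for general signals on general undirected graphs.

From~\cite{MST14} we keep the locality of the process, the reduction to
bounded degrees, the use of local limits of graphs~\cite{BS01}, and the
idea of examining the worst case. Our Lemma~\ref{lem:compact} is a
uniform relative of their topological lemma, and is applied once.
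Lemma~\ref{lem:key} replaces the calculus of almost independence, the
auxiliary estimators, the induction and the case analysis. We need no
minimizing graph, and finite and infinite graphs are treated together.
Like the original, our proof gives no rate of convergence.

\subsubsection{Agreement and squared error}
That neighbors can disagree in the limit only when indifferent is due
to Gale and Kariv~\cite{GK03}. That non-atomic beliefs prevent an
indifferent agent from settling on one action is due to~\cite{MST14}.
Our proof of Theorem~\ref{thm:agreement} is a condensed form of these
two arguments.

Squared error is a familiar tool when agents agree on {\em beliefs}.
Aaronson~\cite{Aar05} uses it to bound the time to agreement, and
Frongillo, Neyman and Waggoner~\cite{FNW21} use it to pass from
agreement to accuracy. In~\cite{MST11}, common beliefs and conditionally
uncorrelated private beliefs are shown to give an error of order $1/n$
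among $n$ agents. Here the agents share only the sign of their beliefs.
Our averaging step is close in spirit to the concentration of
dependence principle of~\cite{MMST20}, by which an event can be
noticeably correlated with only a few members of an independent family.

\section{Formal definitions and results}

\subsection{Main definitions}
The model is that of~\cite{MST14}, with states and actions relabeled
from $\{0,1\}$ to $\{-1,+1\}$.

\begin{definition}
  Fix two distinct, mutually absolutely continuous probability measures
  $\mu_{-1}$ and $\mu_{+1}$ on a measurable space, and a finite or
  countably infinite set $V$ of agents. The {\bf state of the world} $S$
  is uniform on $\{-1,+1\}$. Given $S$, the {\bf private signals}
  $(W_u)_{u\in V}$ are independent with law $\mu_S$.
\end{definition}

\begin{definition}
  A {\bf social network} is a simple, strongly connected directed graph
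  $G=(V,E)$. It is {\bf undirected} if $E$ is symmetric. Agent $u$
  observes her neighbors $N(u)=\{w:(u,w)\in E\}$, and her {\bf degree}
  is $|N(u)|$. For $t=1,2,\ldots$ let
  \begin{align*}
    I_u(t)&=\big(A_w(t'):\,w\in N(u),\ t'<t\big),\\
    \cF_u(t)&=\sigma(W_u,I_u(t)),\\
    X_u(t)&=\CondE{S}{\cF_u(t)}.
  \end{align*}
  We call $X_u(t)$ the {\bf belief} of $u$. Her {\bf action}
  $A_u(t)\in\{-1,+1\}$ is $\cF_u(t)$-measurable and satisfies
  \begin{align}
    \label{eq:optimal}
    A_u(t)X_u(t)=|X_u(t)|.
  \end{align}
\end{definition}

The definitions of $I_u(t)$, $\cF_u(t)$ and $X_u(t)$ also make sense for
$t=\infty$, and we write $\cF_u=\cF_u(\infty)$ and $X_u=X_u(\infty)$. By
martingale convergence, $X_u(t)\to X_u$ almost surely and in $L^2$.

\begin{definition}
  The {\bf optimal action set} of $u$ is
  \begin{align*}
    A_u=\big\{a\in\{-1,+1\}:\,aX_u=|X_u|\big\}.
  \end{align*}
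  The agents {\bf agree on $G$} if almost surely all the sets $A_u$
  coincide. In that case $A$ denotes their common value.
\end{definition}

\begin{definition}
  {\bf Private beliefs are non-atomic} if the law of
  $X_u(1)=\CondE{S}{W_u}$ has no atoms.
\end{definition}

\subsection{Main results}
The following are Theorems 1--3 of~\cite{MST14}.

\begin{maintheorem}
  \label{thm:agreement}
  If private beliefs are non-atomic, then the agents agree on every
  social network.
\end{maintheorem}

\begin{maintheorem}
  \label{thm:learning}
  Suppose that the agents agree on every connected undirected graph.
  Then there is a sequence $q(n)\to1$ such that
  $\P{A=\{S\}}\geq q(n)$ on every connected undirected graph with $n$
  agents.
\end{maintheorem}

As in~\cite{MST14}, the signal distributions are fixed, and the graphs
in the hypothesis may be finite or infinite.

\begin{maintheorem}
  \label{thm:non-atomic}
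  If private beliefs are non-atomic, then there is a sequence
  $q(n)\to1$, depending only on $\mu_{-1}$ and $\mu_{+1}$, such that
  $\P{A_u=\{S\}\text{ for all }u}\geq q(n)$ on every connected
  undirected graph with $n$ agents.
\end{maintheorem}

\subsection{Note on tie-breaking}
\label{sec:ties}
Condition~\eqref{eq:optimal} leaves the action open when $X_u(t)=0$. We
prove Theorems~\ref{thm:agreement} and~\ref{thm:non-atomic} however such
ties are broken.

Theorem~\ref{thm:learning} relates different graphs, so one must say how
ties are broken on each. Let $B_r(G,u)$ be the subgraph induced by
$\{w:\dist(u,w)\leq r\}$ and rooted at $u$, where $\dist(u,w)$ is the
length of a shortest path from $u$ to $w$. We fix any one rule for all
graphs. It may depend on $t$, on the agent's observations and on the
ball $B_t(G,u)$, provided that it respects isomorphisms of rooted balls.
This convention is implicit in~\cite{MST14}, where the processes on
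isomorphic balls are coupled to be identical.

One may instead read both the hypothesis and the conclusion of
Theorem~\ref{thm:learning} as ranging over all ways of breaking ties.
Appendix~\ref{app:ties}, which is not used elsewhere, proves that
version too.

\section{Proofs}
Subsection~\ref{sec:notation} introduces the mean squared error, and
subsection~\ref{sec:local} contains the compactness argument.
Theorem~\ref{thm:learning} is proved in subsection~\ref{sec:learning},
and Theorems~\ref{thm:agreement} and~\ref{thm:non-atomic} in
subsection~\ref{sec:agreement}. Equality and measurability of random
variables are understood up to null sets.

\subsection{Additional notation}
\label{sec:notation}
Write $\norm{\cdot}$ for the $L^2$ norm. Let $\gamma=\E{|X_u(1)|}$. This
constant depends only on the signal distributions, and is positive
because they differ.

\begin{definition}
  The {\bf error} of agent $u$ at time $t$, and the error of the graph
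  $G$, are
  \begin{align*}
    m_u(t)=\norm{S-X_u(t)}^2
    \qquad\text{and}\qquad
    m(G)=\inf_{u\in V,\ t<\infty}m_u(t).
  \end{align*}
\end{definition}

The belief $X_u(t)$ is the orthogonal projection of $S$ onto the
$\cF_u(t)$-measurable random variables. Hence $m_u(t)=1-\E{SX_u(t)}$,
this quantity is non-increasing in $t$, and
\begin{align}
  \label{eq:pythagoras}
  \norm{X_u-X_u(t)}^2=m_u(t)-\lim_{t'\to\infty}m_u(t')\leq m_u(t)-m(G).
\end{align}

We will twice use the following bound. Let $Y$ be the average of $k$
random variables that take values in $[-1,1]$ and are independent given
$S$. Since $S$ is a uniform sign, $\CondE{Y}{S}=\E{Y}+\E{SY}S$, and so
\begin{align}
  \label{eq:average}
  \norm{Y-\E{Y}-\E{SY}S}^2=\E{\Var(Y\mid S)}\leq 1/k.
\end{align}

\subsection{Balls and local limits}
\label{sec:local}

\begin{claim}
  \label{clm:local}
  $X_u(t)$ and $A_u(t)$ are functions of the signals in $B_t(G,u)$, and
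  isomorphic rooted balls give the same functions. In particular,
  $m_u(t)$ depends only on the isomorphism class of $B_t(G,u)$.
\end{claim}
\begin{proof}
  We use induction on $t$. If $w\in N(u)$ and $t'<t$ then
  $B_{t'}(G,w)\subseteq B_t(G,u)$. So $I_u(t)$, which is empty for $t=1$,
  is a function of the signals in $B_t(G,u)$, and the ball determines
  this function. The ball thus determines the law of $(S,W_u,I_u(t))$,
  and with it $X_u(t)$ and $A_u(t)$ as functions of $(W_u,I_u(t))$.
\end{proof}

The next lemma says that an accuracy which is reached somewhere in every
infinite graph is reached in bounded time, near every vertex, in every
large graph.

\begin{lemma}
  \label{lem:compact}
  Let $d\geq1$, and let $c$ be such that $m(H)<c$ for every infinite
  connected undirected graph $H$. Then there is an integer $R$ with the
  following property. In any connected undirected graph with at least
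  $R$ vertices and degrees at most $d$, every ball of radius $R$ contains
  an agent $u$ with $m_u(R)<c$.
\end{lemma}
\begin{proof}
  Otherwise, for every $R$ there is such a graph $G_R$ and a vertex $v_R$
  with $m_u(R)\geq c$ for all $u\in B_R(G_R,v_R)$. Up to isomorphism
  there are finitely many balls of each radius with degrees at most $d$.
  So along a diagonal subsequence, the class of $B_r(G_R,v_R)$ is
  eventually constant for every $r$. These limiting balls are nested, and
  their union is a connected undirected graph $H$ with a root $v$. It is
  infinite, because $B_r(G_R,v_R)$ has at least $\min\{r,R\}$ vertices.

  Take any $u\in H$ and any $t$, and let $r=\dist(v,u)+t$. Choose
  $R\geq r$ with $B_r(H,v)\cong B_r(G_R,v_R)$, and let $u'$ be the image
  of $u$. Then $B_t(H,u)\cong B_t(G_R,u')$, so by Claim~\ref{clm:local}
  \begin{align*}
    m_u(t)=m_{u'}(t)\geq m_{u'}(R)\geq c.
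  \end{align*}
  Hence $m(H)\geq c$, a contradiction.
\end{proof}

\subsection{Asymptotic learning}
\label{sec:learning}

\subsubsection{Two bounds on the error}
The first bound disposes of graphs with large degrees.

\begin{lemma}
  \label{lem:degree}
  If some agent $u$ has at least $k$ neighbors, then
  $m(G)\leq 1/(\gamma^2k)$.
\end{lemma}
\begin{proof}
  Let $Y$ be the average of the first actions of $k$ neighbors of $u$.
  These are independent given $S$, and $\E{SY}=\gamma$
  by~\eqref{eq:optimal}. Since $Y$ is $\cF_u(2)$-measurable,
  \eqref{eq:average} gives
  \[
    m_u(2)\leq\norm{S-(Y-\E{Y})/\gamma}^2\leq 1/(\gamma^2k).\qedhere
  \]
\end{proof}

The second is the main step, and the only one that compares the agents
with their consensus.

\begin{lemma}
  \label{lem:key}
  Suppose that the agents agree on $G$. Let $u_1,\ldots,u_k$ be agents
  whose balls $B_t(G,u_i)$ are pairwise disjoint, and suppose that
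  $m_{u_i}(t)\leq m(G)+\eps$ for each $i$. Then
  \begin{align*}
    \gamma\, m(G)\leq\sqrt{\eps}+1/\sqrt{k}.
  \end{align*}
\end{lemma}
\begin{proof}
  By agreement, $D=\sgn X_u\in\{-1,0,+1\}$ does not depend on $u$. It is
  therefore $\cF_u$-measurable for every $u$, and by Jensen's inequality
  \begin{align}
    \label{eq:consensus}
    \E{SD}=\E{X_uD}=\E{|X_u|}\geq\E{|X_u(1)|}=\gamma.
  \end{align}
  The first equality here, Cauchy--Schwarz and~\eqref{eq:pythagoras}
  give, for each $i$,
  \begin{align*}
    \E{(S-X_{u_i}(t))D}=\E{(X_{u_i}-X_{u_i}(t))D}\leq\sqrt{\eps}.
  \end{align*}
  So the average belief $Y=\frac1k\sum_iX_{u_i}(t)$ satisfies
  $\E{(S-Y)D}\leq\sqrt{\eps}$.

  The balls are disjoint, so the beliefs $X_{u_i}(t)$ are independent
  given $S$ by Claim~\ref{clm:local}. Also $\E{Y}=0$ and
  $\E{SY}=1-\bar m$, where $\bar m=\frac1k\sum_im_{u_i}(t)\geq m(G)$.
  Thus~\eqref{eq:average} reads $\norm{(S-Y)-\bar mS}\leq1/\sqrt{k}$.
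  By~\eqref{eq:consensus} and Cauchy--Schwarz,
  \[
    \gamma\,m(G)\leq\E{\bar mSD}\leq\E{(S-Y)D}+1/\sqrt{k}
    \leq\sqrt{\eps}+1/\sqrt{k}.\qedhere
  \]
\end{proof}

\subsubsection{The worst large graphs}

\begin{theorem*}[\ref{thm:learning}]
  Suppose that the agents agree on every connected undirected graph.
  Then there is a sequence $q(n)\to1$ such that
  $\P{A=\{S\}}\geq q(n)$ on every connected undirected graph with $n$
  agents.
\end{theorem*}
\begin{proof}
  Let $M(n)$ be the supremum of $m(G)$ over connected undirected graphs
  with at least $n$ vertices, infinite graphs included. It decreases to a
  limit $m^*$, and $m(H)\leq m^*$ for every infinite $H$.

  If $A\neq\{S\}$ then $SX_u\leq0$, and so $|S-X_u|\geq1$, for every $u$.
  Hence
  \begin{align*}
    \P{A\neq\{S\}}\leq\inf_u\norm{S-X_u}^2=m(G).
  \end{align*}
  We may therefore take $q(n)=1-M(n)$, once we show that $m^*=0$.

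  Suppose that $m^*>0$, and fix $0<\eps<m^*$ and $k\geq1$. By
  Lemma~\ref{lem:degree} there is a $d\geq1$ that bounds the degrees of
  all graphs with $m(G)>m^*-\eps$. Let $R$ be given by
  Lemma~\ref{lem:compact} for this $d$ and $c=m^*+\eps$. By the
  definition of $m^*$, some connected undirected $G$ with at least
  $k(d+1)^{4R}$ vertices has $m(G)>m^*-\eps$.

  A ball of radius $4R$ in $G$ has at most $(d+1)^{4R}$ vertices, so we
  can greedily pick $v_1,\ldots,v_k$ at pairwise distances greater than
  $4R$. Each $B_R(G,v_i)$ contains an agent $u_i$ with
  \begin{align*}
    m_{u_i}(R)<m^*+\eps<m(G)+2\eps,
  \end{align*}
  and the balls $B_R(G,u_i)\subseteq B_{2R}(G,v_i)$ are pairwise
  disjoint. Lemma~\ref{lem:key} yields
  \begin{align*}
    \gamma\,(m^*-\eps)\leq\sqrt{2\eps}+1/\sqrt{k}.
  \end{align*}
  Letting $k\to\infty$ and $\eps\to0$ contradicts $m^*>0$.
\end{proof}

Since $m(H)\leq m^*=0$, the proof also shows that $A=\{S\}$ almost surely
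on every infinite connected undirected graph $H$.

\subsection{Agreement on optimal action sets}
\label{sec:agreement}
Throughout this subsection private beliefs are non-atomic, and ties are
broken in any way.

\subsubsection{Indifference}

\begin{lemma}
  \label{lem:indifference}
  Fix an agent $u$, a time $T\in\{1,2,\ldots,\infty\}$ and a sequence of
  actions $(a(t))_{t<T}$. Then $X_u(T)\neq0$ almost surely on the event
  \begin{align*}
    Q=\{A_u(t)=a(t)\text{ for all }t<T\}.
  \end{align*}
\end{lemma}
\begin{proof}
  Write each action as $A_w(t)=f_{w,t}(W_w,I_w(t))$, with $f_{w,t}$
  measurable and $\{-1,+1\}$-valued. Consider a second process, with the
  same signals, in which $u$ plays $a$ regardless of what she sees and
  every other agent $w$ still applies the functions $f_{w,t}$. Let $J(t)$
  list the actions of $u$'s neighbors before time $t$ in this process,
  and let $J=J(T)$. Then $J$ is a function of $(W_w)_{w\neq u}$, so it is
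  independent of $W_u$ given $S$.

  By induction on time, the two processes coincide until $u$ first
  departs from $a$. Hence
  \begin{align*}
    Q=\{f_{u,t}(W_u,J(t))=a(t)\text{ for all }t<T\},
  \end{align*}
  and $I_u(T)=J$ on $Q$. So the $\sigma$-algebras $\cF_u(T)$ and
  $\sigma(W_u,J)$ both contain $Q$, and contain the same subsets of $Q$.
  It follows that on $Q$
  \begin{align*}
    X_u(T)=\CondE{S}{W_u,J}=\frac{x+y}{1+xy},
    \qquad\text{where } x=X_u(1),\ y=\CondE{S}{J}.
  \end{align*}
  The second equality is Bayes' rule for conditionally independent
  observations, and $|x|<1$ by mutual absolute continuity. Given $S$, the
  variables $x$ and $y$ are independent and $x$ has no atoms. Therefore
  $\P{x+y=0}=0$.
\end{proof}

\subsubsection{Imitation}

\begin{theorem*}[\ref{thm:agreement}]
  If private beliefs are non-atomic, then the agents agree on every
  social network.
\end{theorem*}
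\begin{proof}
  Almost surely, $A_w$ is the set of actions that $w$ takes infinitely
  often. When $X_w\neq0$ this holds because $X_w(t)\to X_w$. When $X_w=0$
  it follows from Lemma~\ref{lem:indifference}, applied with $T=\infty$
  to each of the countably many eventually constant sequences.

  So if $u$ observes $w$, then $A_w$ is measurable in $\cF_u$ as well as
  in $\cF_w$. For $Y=\max A_w$ and for $Y=\min A_w$ we get
  \begin{align*}
    \E{|X_w|}=\E{X_wY}=\E{SY}=\E{X_uY}\leq\E{|X_u|}.
  \end{align*}
  Every edge lies on a directed cycle, so equality holds. Thus
  $X_uY=|X_u|$ for both choices of $Y$, which means that
  $A_w\subseteq A_u$. Almost surely this inclusion holds along all of the
  countably many edges, and then strong connectivity makes all the sets
  equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non-atomic}]
  By Lemma~\ref{lem:indifference} with $T$ finite, almost surely no agent
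  ever faces a tie. By induction on time, the process is therefore almost
  surely equal to the one in which all ties are broken in favor of $+1$.
  Apply Theorems~\ref{thm:agreement} and~\ref{thm:learning} with that
  rule.
\end{proof}

\subsection{Extension to $L$-locally strongly connected graphs}
A social network is {\em $L$-locally strongly connected} if
$\dist(w,u)\leq L$ for every edge $(u,w)$. The case $L=1$ is that of
undirected graphs. The extension to general $L$, also due
to~\cite{MST14}, has the same proof.

\begin{theorem}
  For each fixed $L$, Theorems~\ref{thm:learning}
  and~\ref{thm:non-atomic} hold with ``$L$-locally strongly connected''
  in place of ``connected undirected'', and with $q$ depending also on
  $L$.
\end{theorem}
\begin{proof}
  Undirectedness was used in two places. First, the limit $H$ in
  Lemma~\ref{lem:compact} must belong to the class. It does, since each
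  of its edges inherits a return path of length at most $L$, and each of
  its vertices can be reached from the root.

  Second, we need $k$ disjoint balls $B_{2R}(G,v_i)$. If those around
  $v_i$ and $v_j$ share a vertex $z$, then
  \begin{align*}
    \dist(v_i,v_j)\leq\dist(v_i,z)+L\dist(v_j,z)\leq2R(L+1).
  \end{align*}
  So it suffices to take $G$ with at least $k(d+1)^{2R(L+1)}$ vertices,
  and to pick each $v_j$ outside the balls of radius $2R(L+1)$ around its
  predecessors.
\end{proof}

\appendix
\section{Unrestricted tie-breaking}
\label{app:ties}

Here ties may be broken at random, and in a way that depends on the
agent and on the whole graph. Each agent $w$ privately observes, along
with $W_w$, a variable $U_w$ that is uniform on $[0,1]$ and independent
of everything else. A {\em profile} is any choice of measurable
functions $A_w(t)=f_{w,t}(W_w,U_w,I_w(t))$. It is {\em optimal}
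if~\eqref{eq:optimal} holds for all agents and times.

\begin{theorem}
  Suppose that the agents agree under every optimal profile on every
  connected undirected graph. Then the conclusion of
  Theorem~\ref{thm:learning} holds for all optimal profiles, with one
  sequence $q(n)$.
\end{theorem}
\begin{proof}
  Repeat the proof of Theorem~\ref{thm:learning}, reading ``graph'' as
  ``graph with an optimal profile''. Each $X_u(t)$ is still a function of
  the pairs $(W_w,U_w)$ in $B_t(G,u)$, so only the proof of
  Lemma~\ref{lem:compact} changes. There the graphs $G_R$ now carry
  optimal profiles, and we must equip $H$ with an optimal profile for
  which $m_u(t)\geq c$ for all $u$ and $t$.

  Identify larger and larger balls around the root of $H$ with their
  copies in $G_R$. Let $w\in H$, let $a\in\{-1,+1\}^t$, and let $h$ be any
  list of actions of $w$'s neighbors before time $t$. Let
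  $\varphi^R_{w,a,h}(\omega)$ be the probability, over $U_w$, that the
  functions $f_{w,1},\ldots,f_{w,t}$ of $G_R$ return $a$ when applied to
  the signal $\omega$ and the initial segments of $h$. There are
  countably many triples $(w,a,h)$, so along a subsequence every
  $\varphi^R_{w,a,h}$ converges weakly in $L^2(\mu_{-1}+\mu_{+1})$ to some
  $\varphi_{w,a,h}$. The limits are non-negative, and summing them over
  the last entry of $a$ gives the corresponding limit for time $t-1$, or
  $1$ if $t=1$. Successively subdividing the range of $U_w$ into
  intervals of these lengths defines a profile on $H$ whose probabilities
  are the $\varphi_{w,a,h}$.

  Fix $u$ and $t$, and consider the finitely many actions $A_w(t')$ with
  $\dist(u,w)+t'\leq t$. Each is determined by $(W_w,U_w)$ and earlier
  actions in this list. Given $S=s$ and $W_u=\omega$, the probability that
  they take prescribed values is therefore
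  \begin{align*}
    \varphi_{u,a_u,h_u}(\omega)
    \prod_{w:\,0<\dist(u,w)<t}\int\varphi_{w,a_w,h_w}\,d\mu_s,
  \end{align*}
  where $a_w$ and $h_w$ are read off from those values. The same formula
  holds in $G_R$ with $\varphi^R$. Let
  $O=(W_u,I_u(t),A_u(1),\ldots,A_u(t-1))$. By weak convergence, the
  expectation in $G_R$ of any bounded measurable function of
  $(S,O,A_u(t))$ tends to its expectation in $H$. Hence for every
  measurable $g$ with values in $[-1,1]$ the inequalities
  \begin{align}
    \label{eq:limit}
    \norm{S-g(O)}^2\geq c
    \qquad\text{and}\qquad
    \E{SA_u(t)}\geq\E{Sg(O)},
  \end{align}
  which hold in $G_R$ for large $R$, also hold in $H$.

  Finally, as in the proof of Lemma~\ref{lem:indifference}, prescribing
  $I_u(t)$ and the earlier actions of $u$ imposes one condition on
  $(W_u,U_u)$ and a separate one on the other agents' variables. So given
  $S$ and $O$, the variable $U_u$ is uniform on a set that depends only
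  on $O$. It follows that $X_u(t)=\CondE{S}{O}$ in $H$. Taking
  $g(O)=X_u(t)$ in the first inequality of~\eqref{eq:limit} gives
  $m_u(t)\geq c$. Taking $g(O)=\sgn X_u(t)$ in the second gives
  $\E{X_u(t)A_u(t)}\geq\E{|X_u(t)|}$, so the profile is optimal.
\end{proof}

\end{document}
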